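\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cs}{\mathbin{\#}}

\title[The $4$-torus and surface complements]{The $4$-torus and complements of smooth surfaces in simply connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes and Ruberman showed that every integer is the self-intersection number of a smooth surface with non-simply connected complement in some closed simply connected $4$-manifold, which may be taken spin if the integer is even. We give a short elementary proof. It starts from a surface in $T^4$ or $T^4\cs\CP^2$, and uses a circle bundle, five matrices over $\FF_3$, and surgery on circles.
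\end{abstract}

\maketitle

\section{Introduction}

If $\Sigma$ is a connected surface in a simply connected $4$-manifold $X$, then $\pi_1(X-\Sigma)$ is normally generated by a meridian. Kim and Ruberman~\cite{KR} showed that this is essentially the only restriction on the group, using surfaces of self-intersection zero. When $\Sigma\cdot\Sigma$ is non-zero and square-free, Kronheimer and Mrowka~\cite[Proposition~5.7]{KM} found that the group has no non-trivial representation in $\SO(3)$, and Kronheimer asked whether it must be trivial~\cite[Problem~4.109]{Kirby}. Hughes and Ruberman~\cite[Theorem~A]{HR} proved that it need not be. The purpose of this note is to give a simpler proof of their theorem, in the following slightly more specific form.

\begin{thmx}\label{main}
Let $n$ be an integer. There exist a closed oriented simply connected $4$-manifold $X$ and a smoothly embedded closed connected oriented surface $\Sigma\subset X$ with $\Sigma\cdot\Sigma=n$ and
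\[\pi_1(X-\Sigma)\cong \SL_4(\FF_3)\neq\{1\}.\]
For even $n$, the manifold $X$ can be chosen to be spin.
\end{thmx}

The proof in~\cite{HR} begins with the normal circle bundle of $\Sigma$, and its main task is to show that this $3$-manifold bounds over the classifying space of a suitable simple group. The Atiyah--Hirzebruch spectral sequence reduces this to group homology. One then appeals to the theorem of Szymik and Wahl~\cite{SW} that Thompson's group $V$ is acyclic or, for finite examples, to computations of third homology groups, including those of sporadic simple groups.

We begin instead with a closed $4$-manifold that already contains the surface, so there is no bordism problem to solve. The $4$-torus contains surfaces of every even self-intersection whose meridians survive in a finite group of matrices. We arrange that the meridian has order $3$ there, which allows us to add a cubic curve in $\CP^2$ and change the self-intersection by the odd number $9$. Surgery then makes the ambient manifold simply connected.

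The surgery step is standard, and is the same in substance as the one in the proof of~\cite[Lemma~2.2]{HR}. The use of a Heisenberg group to detect the meridian was suggested by~\cite[Section~4]{HR}, where the $3\times3$ version appears as a quotient of the group of the normal circle bundle. It is also well known to algebraic geometers that removing a smooth ample curve from an abelian surface replaces $\Z^4$ by a central extension; see Nori~\cite{Nori} and Debarre~\cite[\S6]{Debarre}. Our proof does not rely on any result from these papers.

\begin{remark}
Manifolds are smooth, connected and oriented, and surfaces are closed and smoothly embedded. We write $\mu$ for a meridian of $\Sigma$, and $[g,h]=ghg^{-1}h^{-1}$.
\end{remark}

\section{From finite groups to surface complements}

We first remove the requirement that the ambient manifold be simply connected.

\begin{lemma}\label{surgery}
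Let $\Sigma$ be a surface in a closed $4$-manifold $Z$, and let $\varphi\colon\pi_1(Z-\Sigma)\to G$ be a homomorphism to a finite group that is normally generated by $\varphi(\mu)$. Then $\Sigma$ embeds, with the same self-intersection, in a closed simply connected $4$-manifold $X$ such that $\pi_1(X-\Sigma)\cong G$. If $Z$ is spin, then $X$ can be chosen to be spin.
\end{lemma}

\begin{proof}
We alter $Z$ only outside a tubular neighbourhood of $\Sigma$, so the self-intersection does not change. A connected sum with $S^1\times S^3$ adds a free generator to $\pi_1(Z-\Sigma)$, which we may send to any element of $G$. We may therefore assume that $\varphi$ is onto.

The kernel of $\varphi$ has finite index in a finitely generated group, so it is finitely generated. Represent its generators by disjoint embedded circles, and let $X$ be the result of replacing a neighbourhood $S^1\times D^3$ of each circle by $D^2\times S^2$. Deleting a circle from a $4$-manifold does not affect the fundamental group, and gluing in $D^2\times S^2$ kills the class of the circle. Hence $\pi_1(X-\Sigma)\cong G$, with $\mu$ corresponding to $\varphi(\mu)$. The group $\pi_1(X)$ is the quotient of this by the normal closure of $\mu$, and so is trivial.

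Suppose that $Z$ is spin. It remains so after the connected sums. Each circle has two framings, which differ by the generator of $\pi_1(\SO(3))$ and so induce the two different spin structures on $S^1\times S^2$. One of these extends over $D^2\times S^2$. Using that framing for every circle makes $X$ spin.
\end{proof}

\section{From the $4$-torus to $\SL_4(\FF_3)$}

To produce $\varphi$, we map the complement of $\Sigma$ into a circle bundle over the whole of $Z$. The fundamental group of this bundle depends only on the homology class of $\Sigma$, and is easy to write down.

\begin{lemma}\label{bundle}
Let $\Sigma$ be a surface in a closed $4$-manifold $Z$, Poincar\'e dual to $e\in H^2(Z;\Z)$. There are a principal circle bundle $E\to Z$ with Euler class $e$ and a homomorphism $\pi_1(Z-\Sigma)\to\pi_1(E)$ that takes $\mu$ to the class of a fibre.
\end{lemma}

\begin{proof}
Regard the normal bundle $\nu$ of $\Sigma$ as a Hermitian line bundle, and identify its unit disc bundle with a tubular neighbourhood $N$. The pull-back of $\nu$ to $N$ has a tautological section $s$, which trivialises it over $\partial N$. Extend the bundle trivially over the rest of $Z$, and extend $s$ by the constant $1$. Since $s$ vanishes transversely, exactly along $\Sigma$, the resulting line bundle has Euler class $e$. Let $E$ be its unit circle bundle, and take the homomorphism induced by $s/|s|\colon Z-\Sigma\to E$. Over a normal disc we have $E=D^2\times S^1$, and the meridian maps to the loop $w\mapsto(w,w)$, $w\in S^1$, which is homotopic to a fibre.
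\end{proof}

\begin{prop}\label{torus}
Let $Z=T^4$ if $n$ is even, and $Z=T^4\cs\CP^2$ if $n$ is odd. There are a surface $\Sigma\subset Z$ with $\Sigma\cdot\Sigma=n$ and a homomorphism $\varphi\colon\pi_1(Z-\Sigma)\to\SL_4(\FF_3)$ such that $\varphi(\mu)$ normally generates $\SL_4(\FF_3)$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_4$ be the standard basis of $H^1(T^4;\Z)$, orient $T^4$ by $x_1x_2x_3x_4$, and let $h\in H^2(\CP^2;\Z)$ be the class of a line. Write $n=2k$ or $n=2k+9$ with $k\in\Z$, and put
\[
e=\begin{cases}
x_1x_2+k\,x_3x_4 & \text{if } n=2k,\\
x_1x_2+k\,x_3x_4+3h & \text{if } n=2k+9.
\end{cases}
\]
Then $\langle e^2,[Z]\rangle=n$. Every $2$-dimensional homology class in a closed oriented $4$-manifold is represented by an embedded oriented surface~\cite[Proposition~1.2.3]{GS}, which can be made connected by adding tubes. Let $\Sigma$ be any connected surface dual to $e$, and let $E$ be the bundle of Lemma~\ref{bundle}.

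The group $\pi_1(E)$ can be computed over a $2$-skeleton of $Z$. Up to homotopy, this consists of the four coordinate circles $a_1,\dots,a_4$, the six coordinate tori, and for odd $n$ the sphere $\CP^1$ attached at the base point. Over the $1$-skeleton the bundle is a product, with group $F(a_1,\dots,a_4)\times\langle z\rangle$, where $F$ denotes the free group and $z$ is a suitably oriented fibre. By van Kampen's theorem each $2$-cell adds one relation: its attaching word equals $z^m$, where $m$ is the value of $e$ on the corresponding torus or sphere. Thus $\pi_1(E)$ is generated by $a_1,\dots,a_4,z$, subject to the following relations:
\begin{enumerate}
\item $[a_1,a_2]=z$ and $[a_3,a_4]=z^k$;
\item all other pairs of the five generators commute;
\item $z^3=1$, if $n$ is odd.
\end{enumerate}

For $i\neq j$, let $u_{ij}\in\SL_4(\FF_3)$ be the identity matrix with an additional $1$ in position $(i,j)$. Then $u_{ij}^3=1$, and
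\[
[u_{ij},u_{jl}]=u_{il}\ \text{ if } i\neq l,\qquad
[u_{ij},u_{lm}]=1\ \text{ if } j\neq l \text{ and } i\neq m.
\]
It follows that
\[
a_1\mapsto u_{12},\quad a_2\mapsto u_{24},\quad a_3\mapsto u_{13},\quad a_4\mapsto u_{34}^{\,k},\quad z\mapsto u_{14}
\]
respects (1)--(3). Composing with the homomorphism of Lemma~\ref{bundle} gives $\varphi$, with $\varphi(\mu)=u_{14}^{\pm1}$. Finally, the $u_{ij}$ generate $\SL_4(\FF_3)$ by row reduction, and each is conjugate to $u_{14}^{\pm1}$ by a signed permutation matrix of determinant $1$. So $\varphi(\mu)$ is a normal generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{surgery} to the surface and homomorphism of Proposition~\ref{torus}. For even $n$ the manifold $Z=T^4$ is parallelisable, and hence spin.
\end{proof}

\begin{remark}
For $n=2$ one can take $\Sigma\subset T^2\times T^2$ to be the genus two surface obtained by smoothing the double point of $(T^2\times\mathrm{pt})\cup(\mathrm{pt}\times T^2)$. In general our argument does not prescribe the genus, whereas the method of~\cite{HR} allows any positive genus.
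\end{remark}

\section{Finite simple groups}

Hughes and Ruberman also realise, for each $n$, a finite simple group chosen according to $n$~\cite[Corollary~4.3]{HR}. The proof above gives simple groups that work for all $n$ at once. For a prime $p$, let $H_p\leqslant\SL_4(\FF_p)$ be the Heisenberg group of order $p^5$ generated by $u_{12}$, $u_{24}$, $u_{13}$ and $u_{34}$.

\begin{prop}
Theorem~\ref{main} remains true if $\SL_4(\FF_3)$ is replaced by any finite simple group $G$ containing a copy of $H_p$ for some odd prime $p$. Examples are $\PSL_m(\FF_q)$ for $m\geq4$ and $q$ odd, and the alternating groups $A_m$ for $m\geq27$.
\end{prop}

\begin{proof}
In the proof of Proposition~\ref{torus}, replace $3$ by $p$ and $9$ by $p^2$. This gives a homomorphism $\pi_1(Z-\Sigma)\to H_p\leqslant G$ that is non-trivial on $\mu$. Since $G$ is simple, Lemma~\ref{surgery} applies.

If $q$ is a power of $p$ and $m\geq 4$, then $H_p\leqslant\SL_m(\FF_q)$, and $H_p$ injects into $\PSL_m(\FF_q)$ because the centre of $\SL_m(\FF_q)$ has order prime to $p$. The group $H_3$ acts faithfully on the $27$ vectors of $\FF_3^4$ with last coordinate $1$, and it does so by even permutations because its order is odd.
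\end{proof}

\begin{thebibliography}{KM93}

\bibitem[Deb93]{Debarre}
O.~Debarre, \emph{Th\'eor\`emes de connexit\'e et vari\'et\'es ab\'eliennes}, arXiv:alg-geom/9309001 (1993).

\bibitem[GS99]{GS}
R.~E. Gompf and A.~I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol.~20, Amer. Math. Soc., Providence, RI, 1999.

\bibitem[HR24]{HR}
S.~Hughes and D.~Ruberman, \emph{Simple groups and complements of smooth surfaces in simply connected $4$-manifolds}, arXiv:2402.01921 (2024).

\bibitem[KR08]{KR}
H.~J. Kim and D.~Ruberman, \emph{Smooth surfaces with non-simply-connected complements}, Algebr. Geom. Topol. \textbf{8} (2008), 2263--2287.

\bibitem[Kir97]{Kirby}
R.~C. Kirby, \emph{Problems in low-dimensional topology}, in: Geometric Topology (W.~Kazez, ed.), Amer. Math. Soc./International Press, Providence, RI, 1997.

\bibitem[KM93]{KM}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Gauge theory for embedded surfaces.~I}, Topology \textbf{32} (1993), 773--826.

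\bibitem[Nor83]{Nori}
M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[SW19]{SW}
M.~Szymik and N.~Wahl, \emph{The homology of the Higman--Thompson groups}, Invent. Math. \textbf{216} (2019), 445--518.

\end{thebibliography}

\end{document}
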